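\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\fopt}{\mathsf{fopt}}
\newcommand{\Round}{\textsf{CVD-ROUND}}

\title{Simple Approximation Algorithms for Weighted Chordal and Distance Hereditary Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph class $\mathcal F$, consider the task of removing a cheapest set of vertices from a vertex-weighted $n$-vertex graph so that what remains is in $\mathcal F$. The main theorem of Agrawal, Lokshtanov, Misra, Saurabh and Zehavi (2017) is an $\OO(\log^2 n)$-approximation when $\mathcal F$ is the class of chordal graphs. They also obtained the ratio $\OO(\log^3 n)$ for distance hereditary graphs. We give short proofs of both results, with better ratios.
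\begin{itemize}
\item \textsc{Weighted Chordal Vertex Deletion} has a deterministic $\OO(\log n\log\log n)$-approximation. The algorithm is a single recursion, each step of which either cuts off a ball or adds one vertex to a clique.
\item \textsc{Weighted Distance Hereditary Vertex Deletion} has a deterministic $\OO(\log n)$-approximation. Here it is enough to cut off balls.
\end{itemize}
Both algorithms round one solution of the natural linear program. Neither calls another approximation algorithm.
\end{abstract}

\section{Introduction}

Every graph class $\mathcal F$ gives rise to the following problem.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\textsc{Weighted $\mathcal F$ Vertex Deletion}\\
\textbf{Input:} A graph $G$ on $n$ vertices, with non-negative rational vertex weights $w$.\\
\textbf{Question:} Among the sets $S\subseteq V(G)$ with $G-S\in\mathcal F$, which one minimizes $w(S)$?
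\end{minipage}}
\medskip

\noindent
When $\mathcal F$ is defined by finitely many forbidden induced subgraphs, a constant ratio is easy to achieve. Chordal graphs and distance hereditary graphs are two basic classes that forbid infinitely many. Agrawal, Lokshtanov, Misra, Saurabh and Zehavi~\cite{ALMSZ} gave the first polylogarithmic ratios for both. Our purpose is to give a simpler proof of their main theorem, the one on chordal graphs. Their theorem on distance hereditary graphs then needs only one more idea.\footnote{Two further results of~\cite{ALMSZ} are neither used nor reproved here. Their Theorem~1, on excluded planar minors, is presented there as an introductory example that is subsumed by earlier work. Their Theorem~3, on \textsc{Multicut} in chordal graphs, is a subroutine that our proof does not need. Theorem numbers refer to the 2017 arXiv version.}

\paragraph{Our Methods.}
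We solve the linear program that asks for total value at least $1$ on every forbidden subgraph, and we regard the values as vertex lengths. Call a vertex set \emph{narrow} if the subgraph it induces has diameter less than $1/2$ under these lengths. There are three ingredients.
\begin{enumerate}
\item From a set that is not narrow, one can cut off a ball with a cheap boundary.
\item In the chordal case, if each vertex of a clique has a neighbor in a narrow set $D$, then the whole clique has a common neighbor in $D$. This neighbor can be kept, at no cost.
\item In the distance hereditary case, a narrow set contains no forbidden subgraph at all.
\end{enumerate}

The first ingredient is not new. It is the region growing of Leighton and Rao~\cite{LR} and of Garg, Vazirani and Yannakakis~\cite{GVY}, in the sharper form due to Seymour~\cite{Seymour}. The accompanying cost analysis is that of Seymour and of Even, Naor, Rao and Schieber~\cite{ENRS}; see~\cite{Anand} for a recent account. We include full proofs. Cutting again whenever removals have increased the diameter is also familiar from dynamic low-diameter decompositions~\cite{FGH}. The second ingredient is a quantitative form of a folklore property of chordal graphs, and applying it repeatedly builds a perfect elimination ordering backwards, as recognition algorithms do~\cite{RTL}. Our contribution is the observation that the first two ingredients can be interleaved, together with the third ingredient.

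\paragraph{Weighted Chordal Vertex Deletion.}
In this problem (WCVD), $\mathcal F$ consists of the graphs with no induced cycle on four or more vertices. For unit weights, Jansen and Pilipczuk~\cite{JP} obtained the ratio $\OO(\opt^2\log\opt\log n)$, and they already used the linear program that we round. Later ratios for unit weights were $\OO(\opt\log^2 n)$~\cite{kernel} and $\OO(\opt\log\opt)$~\cite{KKholes}. The deterministic $\OO(\log^2 n)$-approximation of~\cite[Theorem~2]{ALMSZ} allows arbitrary weights, and we know of no other proof of a polylogarithmic ratio. The following theorem implies it.

\begin{theorem}\label{thm:cvd}
There is a deterministic polynomial-time algorithm that approximates \textup{WCVD} within a factor of $\OO(\log n\log\log n)$.
\end{theorem}

The proof in~\cite{ALMSZ} first destroys short induced cycles, so that the maximal cliques become few enough to enumerate. An outer recursion on approximate balanced separators then reduces the problem to graphs that consist of a clique and a chordal graph. An inner recursion on clique forests handles these graphs. It modifies the fractional solution at each level, and it calls a separately developed algorithm for \textsc{Multicut} in chordal graphs. We need none of these steps. The only tools that our proof takes for granted are the ellipsoid method and the computation of shortest paths.

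\paragraph{Weighted Distance Hereditary Vertex Deletion.}
In this problem (WDHVD), $\mathcal F$ consists of the graphs in which every induced path is a shortest path. Kim and Kwon~\cite{KKdh} obtained the ratio $\OO(\opt^2\log n)$ for unit weights. The ratio $\OO(\log^3 n)$ of~\cite[Theorem~4]{ALMSZ} again comes from two nested recursions, with bicliques in place of cliques. Ahn, Kim and Lee~\cite{AKL} achieved a constant ratio for deletion to graphs that are both chordal and distance hereditary. For the two classes themselves, the bounds they report are those of~\cite{ALMSZ}.

\begin{theorem}\label{thm:dh}
There is a deterministic polynomial-time algorithm that approximates \textup{WDHVD} within a factor of $\OO(\log n)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $\ln$ for the natural one.

\paragraph{Graphs.}
Graphs are finite, simple and undirected. If $f$ is a function on the vertices and $U$ is a vertex set or a subgraph, then $f(U)$ is the sum of $f$ over the vertices of $U$. A \emph{hole} is an induced cycle on at least four vertices, so the chordal graphs are the graphs without holes. The ends of any walk are joined by an induced path that uses only vertices of the walk.

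\paragraph{Fractional Solutions.}
Each of our two classes is characterized by forbidden induced subgraphs, called \emph{obstructions}. For WCVD these are the holes, and for WDHVD they are listed in Section~\ref{sec:dh}. Vertices of weight $0$ can be deleted for free. We therefore assume that all weights are positive, and also that $G$ contains an obstruction. Throughout the paper, $\x$ is a fixed optimal solution of
\[
\text{minimize }\sum_{v\in V(G)}w(v)\x(v)\quad\text{subject to}\quad \x\ge 0\ \text{ and }\ \x(Q)\ge 1\text{ for every obstruction $Q$ in $G$}.
\]
Its cost $\fopt$ is positive and is at most the optimum $\opt$ of the deletion problem.

The ellipsoid method~\cite{GLS} finds $\x$ in polynomial time, provided that for given non-negative vertex values we can find an obstruction of least total value. For holes, try every induced path $(a,b,c)$, delete $b$ and all its neighbors except $a$ and $c$, and join $a$ to $c$ by an induced path of least value, if there is one. Together with $b$ this path forms a hole, and the best hole found in this way is optimal.

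\paragraph{Volumes and Narrow Sets.}
We scale $w$ so that $\fopt=n$, and we define the \emph{volume} of a vertex as $\mu(v)=1+w(v)\x(v)$. Thus $1\le\mu(U)\le 2n$ for every non-empty $U\subseteq V(G)$. Let
\[
L=\{v\in V(G):\x(v)<1/8\}.
\]
Both algorithms start by deleting $V(G)\setminus L$, which has weight at most $8\cdot\fopt$.

A set $D\subseteq L$ is \emph{narrow} if every two of its vertices are joined by a path $P$ in $G[D]$ with $\x(P)<1/2$. Otherwise it is \emph{wide}. In particular, $D$ is wide if $G[D]$ is disconnected. Shortest path computations tell us which case holds. For $B\subseteq D$, the \emph{boundary} $\partial_D B$ is the set of vertices of $B$ that have a neighbor in $D\setminus B$. No edge joins $B\setminus\partial_D B$ to $D\setminus B$.

\section{Weighted Chordal Vertex Deletion}\label{sec:cvd}

This section is devoted to Theorem~\ref{thm:cvd}, so the obstructions are the holes. We first show how to make progress on a narrow set, and then give the algorithm.

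\subsection{Clique+Narrow Set}

\begin{lemma}\label{lem:common}
Let $K\subseteq L$ be a clique and let $D\subseteq L\setminus K$ be a non-empty narrow set. If every vertex of $K$ has a neighbor in $D$, then some vertex of $D$ is adjacent to all of $K$.
\end{lemma}

\begin{proof}
Choose $v\in D$ with the most neighbors in $K$, and suppose that some $a\in K$ is not adjacent to $v$. Since $D$ is narrow, $G[D]$ has a path $P$ with $\x(P)<1/2$ from $v$ to a neighbor of $a$. Take such a path with the fewest vertices. Then $P$ is induced, and its last vertex $u$ is the only neighbor of $a$ on it.

The vertex $u$ is adjacent to $a$ while $v$ is not. By the choice of $v$, some $b\in K$ is therefore adjacent to $v$ but not to $u$. Let $p$ be the last neighbor of $b$ on $P$, so $p\neq u$. The subpath of $P$ from $p$ to $u$ forms a hole $Q$ together with $a$ and $b$. But $\x(Q)<\frac12+\frac18+\frac18<1$, contrary to the feasibility of $\x$.
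\end{proof}

\subsection{General Graphs}

Wide sets are handled by the following vertex version of Seymour's lemma~\cite{Seymour}, which we prove in Section~\ref{sec:region}. Let $\lambda=24\ln\ln(2en)$.

\begin{lemma}\label{lem:cut}
Given a wide set $D\subseteq L$, one can find in polynomial time a non-empty set $B\subsetneq D$ such that $w(\partial_D B)\le\lambda\,\mu(B)\log\frac{\mu(D)}{\mu(B)}$.
\end{lemma}

\paragraph{Recursion.}
A call $\Round(K,D)$ receives a clique $K\subseteq L$ of vertices that we have decided to keep, and a set $D\subseteq L\setminus K$ of undecided vertices. It proceeds as follows.
\begin{enumerate}
\item If $D=\emptyset$, return $\emptyset$.
\item If $D$ is wide, take $B$ from Lemma~\ref{lem:cut} and return
\[
\partial_D B\ \cup\ \Round(K,B\setminus\partial_D B)\ \cup\ \Round(K,D\setminus B).
\]
\item If $D$ is narrow, let $K'$ consist of the vertices of $K$ that have a neighbor in $D$. By Lemma~\ref{lem:common}, some $v\in D$ is adjacent to all of $K'$. Return $\Round(K'\cup\{v\},D\setminus\{v\})$.
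\end{enumerate}

\paragraph{Termination.}
The calls made by $\Round(K,D)$ receive pairwise disjoint proper subsets of $D$. Hence the recursion has depth at most $n$, and each level contains at most $n$ calls with $D\ne\emptyset$. The running time is polynomial.

\paragraph{Goal.}
Let $\Phi(D)=\lambda\,\mu(D)\log\mu(D)$, with $\Phi(\emptyset)=0$. This function is monotone under inclusion, because non-empty sets have volume at least $1$.

\begin{lemma}\label{lem:round}
$\Round(K,D)$ returns a set $S\subseteq D$ such that $G[K\cup D]-S$ is chordal and $w(S)\le\Phi(D)$.
\end{lemma}

\begin{proof}
We use induction on $|D|$. If $D=\emptyset$, then $G[K\cup D]$ is complete and the claim holds.

Suppose that Step~2 applies, and let $Q$ be a hole of $G[K\cup D]-\partial_D B$. A clique meets a hole in nothing, in one vertex, or in two consecutive vertices. So $Q-K$ is connected, and it lies inside $B\setminus\partial_D B$ or inside $D\setminus B$. By induction, the corresponding recursive call deletes a vertex of $Q$. Also by induction,
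\begin{align*}
w(S)&\le w(\partial_D B)+\Phi(B)+\Phi(D\setminus B)\\
&\le\lambda\,\mu(B)\log\frac{\mu(D)}{\mu(B)}+\lambda\,\mu(B)\log\mu(B)+\lambda\,\mu(D\setminus B)\log\mu(D)=\Phi(D).
\end{align*}

Suppose that Step~3 applies. In $G[K\cup D]$, a vertex of $K\setminus K'$ has all its neighbors in the clique $K$, so it lies on no hole. Every hole of $G[K\cup D]$ thus lies in $G[K'\cup D]$, which is the graph handled by the recursive call. By induction, $S$ meets all these holes and $w(S)\le\Phi(D\setminus\{v\})\le\Phi(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cvd}]
Output $(V(G)\setminus L)\cup\Round(\emptyset,L)$. By Lemma~\ref{lem:round}, deleting this set leaves a chordal graph. Since $\mu(L)\le 2n=2\cdot\fopt$, its weight is at most
\[
8\cdot\fopt+\Phi(L)\le\bigl(8+2\lambda\log(2n)\bigr)\cdot\fopt=\OO(\log n\log\log n)\cdot\opt.\qedhere
\]
\end{proof}

\section{Region Growing}\label{sec:region}

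We now prove Lemma~\ref{lem:cut}, following the standard argument~\cite{GVY,Seymour,ENRS}. Nothing in this section depends on what the obstructions are. Fix a wide set $D\subseteq L$, and put $M=\mu(D)$.

\paragraph{Balls.}
Choose $s,t\in D$ that are not joined by any path $P$ in $G[D]$ with $\x(P)<1/2$. For $v\in D$, let $d_s(v)$ be the minimum of $\x(P)-\x(v)$ over the paths $P$ from $s$ to $v$ in $G[D]$, or $\infty$ if there is no such path. Let $B_s(r)=\{v\in D:d_s(v)\le r\}$, and define $B_t(r)$ in the same way.

The balls $B_s(1/8)$ and $B_t(1/8)$ are disjoint, since a common vertex $v$ would give a path from $s$ to $t$ of value at most $\frac18+\x(v)+\frac18<\frac12$. By symmetry we may assume that $\mu(B_s(1/8))\le M/2$. From now on $r\in[0,1/8]$, and we write $d=d_s$ and $B(r)=B_s(r)$. Every ball $B(r)$ contains $s$ but not $t$. There are at most $n$ distinct such balls, and they can be listed in polynomial time. Define
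\[
f(r)=1+\int_0^r w(\partial_D B(y))\,dy .
\]
This function is continuous and piecewise linear, and $f'(r)=w(\partial_D B(r))$ at all but finitely many points. Every neighbor $u\in D$ of a vertex $v\in D$ satisfies $d(u)\le d(v)+\x(v)$. So $v$ lies in $\partial_D B(y)$ only when $d(v)\le y<d(v)+\x(v)$. It follows that $v$ contributes at most $w(v)\x(v)$ to the integral, and that it contributes nothing unless $v\in B(r)$. Therefore
\begin{equation}\label{eq:volume}
1\le f(r)\le\mu(B(r))\le M/2\le n .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
By~\eqref{eq:volume}, the function $g(r)=\ln\ln(eM/f(r))$ stays between $0$ and $\ln\ln(2en)$ on the interval $[0,1/8]$. Hence there is a radius $r$, not one of the finitely many exceptional points, with
\[
\frac{w(\partial_D B(r))}{f(r)\ln(eM/f(r))}=-g'(r)\le 8\ln\ln(2en)=\frac{\lambda}{3}.
\]
Let $B=B(r)$. The function $y\mapsto y\ln(eM/y)$ is increasing on $(0,M]$, and for $z\ge2$ we have $\ln(ez)\le 2+\lfloor\log z\rfloor\le3\lfloor\log z\rfloor$. Together with~\eqref{eq:volume}, these facts give
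\[
w(\partial_D B)\le\frac{\lambda}{3}\,\mu(B)\ln\frac{eM}{\mu(B)}\le\lambda\,\mu(B)\left\lfloor\log\frac{M}{\mu(B)}\right\rfloor .
\]
So it suffices to output the ball that minimizes the rational number $w(\partial_D B)/\bigl(\mu(B)\lfloor\log(M/\mu(B))\rfloor\bigr)$.
\end{proof}

The proof of Theorem~\ref{thm:cvd} is now complete. For Theorem~\ref{thm:dh} we use the classical form of region growing~\cite{LR,GVY}, which the same balls provide.

\begin{lemma}\label{lem:ball}
Given a wide set $D\subseteq L$, one can find in polynomial time a non-empty narrow set $B\subseteq D$ such that $w(\partial_D B)\le 8\ln n\cdot\mu(B)$.
\end{lemma}

\begin{proof}
For $v\in B(r)$, a path that realizes $d(v)$ stays inside $B(r)$ and has value $d(v)+\x(v)<1/4$. Joining two such paths at $s$ shows that $B(r)$ is narrow. By~\eqref{eq:volume}, $\ln f$ stays between $0$ and $\ln n$ on $[0,1/8]$. So some $r$ satisfies $w(\partial_D B(r))=f'(r)\le 8\ln n\cdot f(r)\le8\ln n\cdot\mu(B(r))$. Output the ball that minimizes $w(\partial_D B)/\mu(B)$.
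\end{proof}

\section{Weighted Distance Hereditary Vertex Deletion}\label{sec:dh}

We turn to Theorem~\ref{thm:dh}.

\paragraph{Preliminaries.}
A graph is \emph{distance hereditary} if its connected induced subgraphs preserve distances, or equivalently, if each of its induced paths is a shortest path. The \emph{house} is a $5$-cycle with one chord. The \emph{gem} is a path on four vertices plus a vertex adjacent to all four. The \emph{domino} is a $6$-cycle with one chord between opposite vertices. The obstructions in this section are given by the following classical characterization.

\begin{proposition}[\cite{BM}]\label{prop:bm}
A graph is distance hereditary if and only if none of its induced subgraphs is a house, a gem, a domino, or a cycle on at least five vertices.
\end{proposition}

The linear program can again be solved in polynomial time. Houses, gems and dominoes are simply enumerated. For the cycles, try every induced path $(a,b,b',c)$, delete $b$, $b'$ and all their neighbors except $a$ and $c$, and join $a$ to $c$ by an induced path of least value, if there is one.

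\subsection{Narrow Sets}

\begin{lemma}\label{lem:dh}
If $D\subseteq L$ is narrow, then $G[D]$ is distance hereditary.
\end{lemma}

\begin{proof}
For all $u,v\in D$, fix an induced path $P_{uv}$ from $u$ to $v$ in $G[D]$ with $\x(P_{uv})<1/2$, and let $\ell(u,v)$ be its number of edges. We first note the following.
\begin{itemize}
\item[$(*)$] Let $W$ be a walk from $u$ to $v$ in $G[D]$ whose set of internal vertices has $\x$-value less than $1/2$. Then $W$ is an induced path if and only if it has exactly $\ell(u,v)$ edges.
\end{itemize}
Indeed, the graph $H=G[V(W)\cup V(P_{uv})]$ satisfies $\x(H)<1$. So $H$ contains no obstruction, and it is distance hereditary by Proposition~\ref{prop:bm}. The shortest walks from $u$ to $v$ in $H$ are therefore exactly the induced paths from $u$ to $v$, and $P_{uv}$ is one of them.

We show by induction on $k$ that every induced path $(v_0,\dots,v_k)$ in $G[D]$ satisfies $k=\ell(v_0,v_k)$. This is clear for $k\le1$. For $k\ge2$, the inductive hypothesis gives
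\[
\ell(v_1,v_{k-1})=k-2\qquad\text{and}\qquad\ell(v_0,v_{k-1})=\ell(v_1,v_k)=k-1 .
\]
Let $R=P_{v_1v_{k-1}}$. The walks $v_0R$ and $Rv_k$ have $k-1$ edges each, so both are induced paths by~$(*)$. Since $v_0$ and $v_k$ are distinct and non-adjacent, $v_0Rv_k$ is an induced path too. It has $k$ edges and its internal vertices are those of $R$, so $(*)$ gives $k=\ell(v_0,v_k)$.

Thus all induced paths of $G[D]$ with the same ends have the same number of edges. A shortest path is induced, so all of them are shortest paths.
\end{proof}

The analogous statement for chordal graphs is false. A wheel with value $0$ on the hub and value $1/k$ on each of its $k\ge9$ rim vertices is narrow, although the rim is a hole. This is why \Round{} has to keep working inside narrow sets.

\subsection{General Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:dh}]
Start with $S=V(G)\setminus L$ and $D=L$. While $D$ is wide, take $B$ from Lemma~\ref{lem:ball}, add $\partial_D B$ to $S$, and replace $D$ by $D\setminus B$. After at most $n$ rounds $D$ is narrow, and we output $S$.

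Every connected component of $G-S$ lies inside one of the sets $B$ or inside the final set $D$. All these sets are narrow. By Lemma~\ref{lem:dh}, each component is an induced subgraph of a distance hereditary graph, so $G-S$ is distance hereditary. The sets $B$ are pairwise disjoint, and hence
\[
w(S)\le 8\cdot\fopt+8\ln n\cdot\mu(L)\le(8+16\ln n)\cdot\fopt\le(8+16\ln n)\cdot\opt.\qedhere
\]
\end{proof}

\section{Conclusion}

Region growing, combined with one short structural lemma for each class, gives the ratio $\OO(\log n\log\log n)$ for WCVD and the ratio $\OO(\log n)$ for WDHVD. Both bounds hold against the fractional optimum. The usual example for \textsc{Feedback Vertex Set} shows that little more can be obtained from these linear programs. Take a cubic graph of girth $\gamma\ge5$ with $\gamma=\Omega(\log n)$, and give it unit weights. The constant assignment $1/\gamma$ is feasible for both programs, whereas an integral solution must leave a forest and so needs at least $n/4$ vertices. Both integrality gaps are thus $\Omega(\log n)$. Three questions remain, of which the last two were raised in~\cite{ALMSZ,AKL}.
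\begin{itemize}
\item Can the factor $\log\log n$ be removed from Theorem~\ref{thm:cvd}?
\item Can a constant ratio be achieved for WCVD or for WDHVD?
\item Can a polylogarithmic ratio be achieved for deletion to rankwidth at most $\eta$, for each fixed $\eta\ge2$?
\end{itemize}

\end{document}
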